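\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\Dim}{\mathsf{dim}\,}
\newcommand{\calR}{\mathcal{R}}

\title[Regular sets and obtuse angles]{Regular sets of positive measure on $\RCD$ spaces via obtuse angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kitabeppu's theorem: if an $\RCD^*(K,N)$ space has a $k$-regular point, then its regular points of dimension at least $k$ have positive measure. The lower semicontinuity of the dimension follows from the same argument. The proof combines the triangle inequality with one integration by parts for distance functions. It needs no smoothing, no splitting maps and no convergence theory for Sobolev functions.
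\end{abstract}

\maketitle

\section{Introduction}

Cheeger and Colding \cite{CC} showed that almost every point of a Ricci limit space lies in one of the regular sets $\calR_k$, where all tangent cones are $\R^k$. By Colding and Naber \cite{CN}, only one of these sets has positive measure. For $\RCD$ spaces the corresponding results are due to Mondino and Naber \cite{MN} and to Bru\`e and Semola \cite{BrS}. These statements hold almost everywhere, so they leave room for a null set of regular points of larger dimension. Kitabeppu \cite{K} excluded this possibility. Our purpose is to give a simpler proof of his theorem.

\begin{thm}[{\cite[Theorem 1.2]{K}}]\label{thm:posi}
Let $K\in\R$, $N\in(1,\infty)$ and $k\geq1$. If an $\RCD^*(K,N)$ space $(X,d,m)$ has $\calR_k\neq\emptyset$, then
\[
 m\Big(\bigcup_{k\leq l\leq[N]}\calR_l\Big)>0.
\]
In particular, $\calR_{[N]}$ is either empty or of positive measure.
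\end{thm}

Thus the largest $k$ with $\calR_k\neq\emptyset$ is also the largest $k$ with $m(\calR_k)>0$. This number is denoted by $\Dim(X,d,m)$. We obtain the second main result of \cite{K} at the same time.

\begin{thm}[{\cite[Theorem 1.5]{K}}]\label{thm:lsc}
Let $K\in\R$ and $N\in(1,\infty)$. If pointed $\RCD^*(K,N)$ spaces $(X_n,d_n,m_n,x_n)$ converge to $(X_\infty,d_\infty,m_\infty,x_\infty)$ in the pointed measured Gromov--Hausdorff sense, then
\[
 \Dim(X_\infty,d_\infty,m_\infty)\leq\liminf_{n\to\infty}\Dim(X_n,d_n,m_n).
\]
\end{thm}

For Ricci limit spaces, semicontinuity results of this kind go back to \cite{H,KL}. We know of three proofs for $\RCD$ spaces. Kitabeppu starts from the excess estimates in \cite[Theorem 4.1]{MN}, smooths by the heat flow, applies a maximal function estimate, and passes to a tangent cone by the Ambrosio--Honda theory of Sobolev functions on varying spaces \cite{AH,AHloc}. Bru\`e, Pasqualetto and Semola \cite{BPS} gave a more direct proof with harmonic $\delta$-splitting maps. It uses the Hessian calculus, a maximal function estimate and the same convergence theory. Honda and Peng \cite[Section 2]{HP} point out that Theorem \ref{thm:lsc} follows from the weak convergence of the metric tensors $g$ and the identity $|g|^2=\Dim X$. That route rests on the convergence theory, on rectifiability as metric measure spaces and on the identification of the tangent module.

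We detect the dimension by a cruder test: a Euclidean space containing $k+1$ vectors with pairwise obtuse angles has dimension at least $k$. Write $d^p=d(p,\cdot)$. At \emph{every} regular point $y$, the triangle inequality shows that geodesics from $y$ to $p$ and to $p'$ form an obtuse angle whenever the local Lipschitz constant of $d^p+d^{p'}$ at $y$ is less than $\sqrt2$. This is a condition at a single point, so there is no estimate to propagate through scales and no gradient to pass to a limit. On an almost Euclidean ball, one integration by parts verifies the condition at most points, simultaneously for all pairs of vertices of a large regular simplex.

Besides first order calculus and volume doubling, we quote the Laplacian comparison and the fact that almost every point is regular. The last fact is needed in the earlier proofs as well. It does not say which dimensions occur, and it enters only in the final step (see Remark \ref{rem:MN}).

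\begin{rem}
The ingredients have the following sources. Comparing $d^p+d^{p'}$ with a multiple of a third distance function is an idea from \cite[Theorem 4.1]{MN}, where the directions are orthogonal and the gradient estimate is obtained by heat flow regularization. The test functions in Lemma \ref{lem:energy} are a known device for one-sided Laplacian bounds; see for instance \cite[Lemmas 2.2 and 2.3]{Ye}. Pairwise obtuse directions are a basic tool of Perelman's Morse theory on Alexandrov spaces \cite{P}, and the bound on their number is classical \cite{Ran}. The contribution of this note is to combine these ideas into a proof of the two theorems.
\end{rem}

\section{Preliminaries}\label{sec:pre}

Throughout, $B_r(x)$ is the \emph{closed} ball, and $|\nabla f|$ is the local Lipschitz constant
\[
 |\nabla f|(y):=\limsup_{z\to y}\frac{|f(z)-f(y)|}{d(z,y)}
\]
of a Lipschitz function $f$. It is a Borel function of $y$, and a seminorm in $f$ at each point.

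\subsection{Calculus under the curvature-dimension condition}

An $\RCD^*(K,N)$ space is an infinitesimally Hilbertian metric measure space satisfying $\CD^*(K,N)$; see \cite{BaS,EKS}. We replace $X$ by the support of $m$, so that $X$ is proper and geodesic. For $r>0$ the space $(X,d/r,m)$ is $\RCD^*(r^2K,N)$, hence $\RCD^*(-1,N)$ if $r^2|K|\leq1$. We use three standard properties of an $\RCD^*(-1,N)$ space that is not a point.

First, the Bishop--Gromov inequality \cite{BaS,EKS} gives a constant $C_N$ with
\begin{equation}\label{eq:doubling}
 0<m(B_2(x))\leq C_N\,m(B_1(x))<\infty\qquad\text{for all }x\in X.
\end{equation}

Second, on Lipschitz functions the carr\'e du champ $\Gamma$ is symmetric and bilinear, obeys the Leibniz rule \cite{AGS,G}, and satisfies
\begin{equation}\label{eq:gamma}
 \Gamma(f,f)=|\nabla f|^2,\qquad|\Gamma(f,g)|\leq|\nabla f|\,|\nabla g|\qquad m\text{-a.e.}
\end{equation}
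Here, as usual, the minimal weak upper gradient of a Lipschitz function is identified with its local Lipschitz constant. This is Cheeger's theorem \cite{C}, which applies by local doubling and the Poincar\'e inequality \cite{Raj}.

Third, we have the Laplacian comparison in the following form.

\begin{thm}[{\cite[Corollary 5.15]{G}; see also \cite[Theorem 2.6]{MN}, \cite{CM}}]\label{thm:Lap}
Let $p$ be a point of an $\RCD^*(-1,N)$ space. If $\psi\geq0$ is Lipschitz with compact support in $\{d^p\geq1\}$, then
\[
 -\int_X\Gamma(d^p,\psi)\,dm\leq2N\int_X\psi\,dm.
\]
\end{thm}

The upper bound in the references is $\sqrt N\coth(d^p/\sqrt N)-1/d^p$. It is at most $2N$ on $\{d^p\geq1\}$ because $\coth t\leq1+1/t$.

\subsection{Tangent cones and regular sets}

We realize pointed Gromov--Hausdorff (pGH) convergence of proper geodesic spaces inside a common metric space. Then every point of the limit is a limit of points $z_n\in X_n$, every sequence $z_n\in X_n$ at bounded distance from the base points has a convergent subsequence, and distances pass to the limit. For $\RCD^*(K,N)$ spaces, pointed measured Gromov--Hausdorff (pmGH) convergence is equivalent to pointed measured Gromov convergence. It implies pGH convergence, and the limit is again $\RCD^*(K,N)$ \cite{GMS,EKS}.

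A \emph{tangent cone} at $x$ is a pmGH limit of $(X,d/r_n,c_nm,x)$, where $r_n\to0$ and $c_n^{-1}=\int_{B_{r_n}(x)}(1-d^x/r_n)\,dm$. The set $\calR_l=\calR_l(X)$ consists of the points whose only tangent cone is $\R^l$ with a multiple of the Lebesgue measure. It does not change when $d$ is rescaled. For a one-point space we put $\calR_0=X$.

\begin{thm}[{\cite[Corollary 1.2 and Theorem 1.3]{MN}}]\label{thm:MN}
In an $\RCD^*(K,N)$ space that is not a point, $m$-almost every point belongs to $\bigcup_{1\leq l\leq[N]}\calR_l$.
\end{thm}

\section{From one regular point to a set of positive measure}\label{sec:main}

The first lemma is purely metric.

\begin{lem}\label{lem:obtuse}
Let $(X,d)$ be a proper geodesic space, and suppose that $(X,d/r_n,y)\to(\R^l,0)$ in the pGH sense for some $r_n\to0$. If $p_0,\dots,p_k\in X\setminus\{y\}$ satisfy
\[
 |\nabla(d^{p_i}+d^{p_j})|(y)<\sqrt2\qquad\text{for all }i<j,
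\]
then $l\geq k$.
\end{lem}

\begin{proof}
Let $\gamma_i$ be a unit speed minimizing geodesic from $y$ to $p_i$. Along a subsequence, each $\gamma_i(r_n)$ converges to a unit vector $v_i\in\R^l$. Given $z\in\R^l\setminus\{0\}$, choose points $z_n\to z$, so that $d(y,z_n)/r_n\to|z|$. By the triangle inequality,
\[
 \frac{d^{p_i}(y)-d^{p_i}(z_n)}{r_n}\geq1-\frac{d(\gamma_i(r_n),z_n)}{r_n}\longrightarrow1-|v_i-z|.
\]
Adding these inequalities for $i$ and $j$ gives
\[
 |z|\,|\nabla(d^{p_i}+d^{p_j})|(y)\geq2-|v_i-z|-|v_j-z|=\langle v_i+v_j,z\rangle+O(|z|^2).
\]
Divide by $|z|$ and let $z\to0$ along an arbitrary ray. It follows that $|v_i+v_j|<\sqrt2$, that is, $\langle v_i,v_j\rangle<0$ for $i\neq j$.

Any linear relation among $v_1,\dots,v_k$ can be written as $\sum_{i\in I}a_iv_i=\sum_{j\in J}a_jv_j=:v$, with disjoint $I,J\subset\{1,\dots,k\}$ and positive coefficients. Pairing the two sums gives $|v|^2\leq0$, so both sums vanish. Pairing each with $v_0$ then forces $I=J=\emptyset$. Hence $v_1,\dots,v_k$ are linearly independent.
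\end{proof}

The second lemma says that a uniformly small combination of distance functions has small energy.

\begin{lem}\label{lem:energy}
Let $(X,d,m)$ be an $\RCD^*(-1,N)$ space and $x\in X$. Let $w=c+\sum_\alpha c_\alpha d^{p_\alpha}$ be a finite sum with $c,c_\alpha\in\R$ and $p_\alpha\notin B_3(x)$. If $|w|\leq\epsilon$ on $B_2(x)$, then
\[
 \int_{B_1(x)}|\nabla w|^2\,dm\leq6N\epsilon\,m(B_2(x))\sum_\alpha|c_\alpha|.
\]
\end{lem}

\begin{proof}
Put $\varphi=\min\{1,(2-d^x)_+\}$. The two functions $\varphi\,(\epsilon\pm w)$ are nonnegative, Lipschitz and supported in $B_2(x)$, where $d^{p_\alpha}\geq1$. Use them in Theorem \ref{thm:Lap}. By the Leibniz rule and \eqref{eq:gamma},
\begin{align*}
 \mp\int_X\varphi\,\Gamma(d^{p_\alpha},w)\,dm
 &\leq\int_{B_2(x)}(\epsilon\pm w)\big(\Gamma(d^{p_\alpha},\varphi)+2N\varphi\big)\,dm\\
 &\leq2\epsilon(1+2N)\,m(B_2(x))\leq6N\epsilon\,m(B_2(x)).
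\end{align*}
The claim follows, since $\varphi=1$ on $B_1(x)$ and
\[
 \int_X\varphi\,|\nabla w|^2\,dm=\sum_\alpha c_\alpha\int_X\varphi\,\Gamma(d^{p_\alpha},w)\,dm.\qedhere
\]
\end{proof}

Both main theorems follow from the next proposition. Note that it does not assume convergence of the measures.

\begin{prop}\label{prop:main}
Let $(X_n,d_n,m_n)$ be $\RCD^*(-1,N)$ spaces such that $(X_n,d_n,x_n)\to(\R^k,0)$ in the pGH sense, where $k\geq1$. Then
\[
 \lim_{n\to\infty}\frac{m_n\big(B_1(x_n)\cap\bigcup_{k\leq l\leq[N]}\calR_l(X_n)\big)}{m_n(B_1(x_n))}=1.
\]
\end{prop}

\begin{proof}
\underline{Step 1: A large regular simplex.}
Choose unit vectors $e_0,\dots,e_k\in\R^k$ with $\langle e_i,e_j\rangle=-1/k$ for $i\neq j$. For $i<j$ write
\[
 e_i+e_j=\lambda e_{ij},\qquad|e_{ij}|=1,\qquad\lambda:=\sqrt{2-2/k}<\sqrt2.
\]
(If $k=1$, then $\lambda=0$ and $e_{01}$ is any unit vector.) Fix $\epsilon>0$. For a unit vector $e$ we have $|z-Re|-R\to-\langle e,z\rangle$ as $R\to\infty$, uniformly on $\{|z|\leq2\}$. We can therefore fix $R\geq4$ such that, for all $i<j$,
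\begin{equation}\label{eq:model}
 \max_{|z|\leq2}\Big|\,|z-Re_i|+|z-Re_j|-\lambda|z-Re_{ij}|-(2-\lambda)R\,\Big|<\epsilon.
\end{equation}
Choose points $p_i,q_{ij}\in X_n$ converging to $Re_i$ and $Re_{ij}$, respectively; we omit their index $n$. Set
\[
 w_{ij}:=d_n^{p_i}+d_n^{p_j}-\lambda\,d_n^{q_{ij}}-(2-\lambda)R.
\]
By \eqref{eq:model} and pGH convergence, for all large $n$ these points lie outside $B_3(x_n)$ and $|w_{ij}|\leq\epsilon$ on $B_2(x_n)$.

\smallskip
\underline{Step 2: Obtuse angles at most points.}
For such $n$, let
\[
 A_n:=\big\{y\in B_1(x_n)\;;\;|\nabla w_{ij}|(y)<\sqrt2-\lambda\text{ for all }i<j\big\}.
\]
We apply Lemma \ref{lem:energy} with $\sum|c_\alpha|=2+\lambda\leq4$. Together with Chebyshev's inequality and \eqref{eq:doubling}, it gives
\begin{equation}\label{eq:bad}
 m_n(B_1(x_n)\setminus A_n)\leq\binom{k+1}{2}\frac{24NC_N}{(\sqrt2-\lambda)^2}\,\epsilon\,m_n(B_1(x_n)).
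\end{equation}
Since $d_n^{q_{ij}}$ is $1$-Lipschitz, every $y\in A_n$ satisfies
\[
 |\nabla(d_n^{p_i}+d_n^{p_j})|(y)\leq\lambda+|\nabla w_{ij}|(y)<\sqrt2\qquad\text{for all }i<j.
\]
By Lemma \ref{lem:obtuse}, $A_n$ does not meet $\calR_l(X_n)$ for any $l<k$. So by Theorem \ref{thm:MN}, almost every point of $A_n$ lies in $\bigcup_{k\leq l\leq[N]}\calR_l(X_n)$. As $\epsilon$ was arbitrary, \eqref{eq:bad} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:posi}]
Take $\bar x\in\calR_k$, and $r_n\to0$ such that $r_n^2|K|\leq1$ and $(X,d/r_n,\bar x)\to(\R^k,0)$. The spaces $(X,d/r_n,m)$ are $\RCD^*(-1,N)$ and have the same regular sets as $(X,d,m)$. Apply Proposition \ref{prop:main} to them.
\end{proof}

\begin{rem}\label{rem:MN}
Before its last two sentences, the proof of Proposition \ref{prop:main} uses no structure theory, not even the splitting theorem. It shows that no point of the large set $A_n$ has a Euclidean tangent cone of dimension less than $k$. Theorem \ref{thm:MN} serves only to ensure that almost all of these points are regular. If one quotes instead the earlier and weaker result of \cite{GMR}, that almost every point has some Euclidean tangent cone, one finds that almost every point of $A_n$ has a tangent cone $\R^l$ with $l\geq k$.
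\end{rem}

\section{The dimension of $\RCD$ spaces}

\begin{defn}[\cite{K}]
For an $\RCD^*(K,N)$ space we set
\[
 \Dim X=\Dim(X,d,m):=\max\{k\;;\;\calR_k\neq\emptyset\}.
\]
\end{defn}

Some regular set is nonempty by Theorem \ref{thm:MN}, and Theorem \ref{thm:posi} forces $\calR_k=\emptyset$ for $k>N$. Hence the maximum exists. Theorem \ref{thm:posi} also gives $m(\calR_k)>0$ for $k=\Dim X$.

\begin{proof}[Proof of Theorem \ref{thm:lsc}]
Let $k=\Dim X_\infty$; we may assume that $k\geq1$. Choose $y\in\calR_k(X_\infty)$ and $y_n\in X_n$ with $y_n\to y$. In the pGH sense,
\[
 (X_n,d_n/r,y_n)\xrightarrow{\,n\to\infty\,}(X_\infty,d_\infty/r,y)\xrightarrow{\,r\to0\,}(\R^k,0).
\]
Hence $(X_n,d_n/r_n,y_n)\to(\R^k,0)$ if $r_n\to0$ slowly enough. For large $n$ the spaces $(X_n,d_n/r_n,m_n)$ are $\RCD^*(-1,N)$. By Proposition \ref{prop:main}, for all large $n$ the space $X_n$ has a regular point of dimension at least $k$. Thus $\Dim X_n\geq k$.
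\end{proof}

We finally recover the restriction on arbitrary tangent cones found in \cite{K,BPS}.

\begin{cor}
If an $\RCD^*(K,N)$ space has dimension $k$, then none of its tangent cones is isometric to $\R^k\times Z$ with $Z$ containing more than one point. In particular, no tangent cone splits off $\R^{k+1}$.
\end{cor}

\begin{proof}
Suppose that $Y=\R^k\times Z$ is such a tangent cone. It is a limit of $\RCD^*(-1,N)$ spaces of dimension $k$, so $\Dim Y\leq k$ by Theorem \ref{thm:lsc}. Take a regular point $(a,\zeta)$ of $Y$. The factor $Z$ is geodesic, so a nonconstant minimizing geodesic starts at $\zeta$. The Euclidean tangent cone of $Y$ at $(a,\zeta)$ therefore contains an isometric copy of $\R^k\times[0,\infty)$. Its dimension is then at least $k+1$, a contradiction.
\end{proof}

\end{document}
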